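\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}

\title{Symmetric powers of $S^{(n-1,1)}$ and $D^{(n-1,1)}$ in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $p$ be an odd prime dividing $n$. Turek and Wang decomposed the symmetric powers of the modules $S^{(n-1,1)}$ and $D^{(n-1,1)}$ in degrees below $p$. We find all degrees in which these symmetric powers are direct sums of Young modules and, for $p\geq 5$, all degrees in which they have a Specht filtration. For instance, if $p\geq5$ and $n\geq 3p$, then $\Sym^r S^{(n-1,1)}$ has a Specht filtration if and only if $r\not\equiv 0,1 \pmod p$ or $r\leq n(p-1)/2$. For $r\not\equiv0,1$ we list its indecomposable summands and their vertices. We also extend the splitting theorem of Turek and Wang to arbitrary injections and surjections and to every $p$-adic digit of the degree, and we complement it with a rule for lowering the degree.
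\end{abstract}
\maketitle

\section{Introduction}\label{se:intro}

Throughout, $K$ is a field of characteristic $p>0$, $G$ is a finite group, and $KG$-modules are finite-dimensional. Let $f$ be a surjection $V\to W$ or an injection $W\to V$ of non-zero $KG$-modules, and put
\[\Sigma(f)=\{r\geq 0 : \Sym^r f \text{ splits}\}.\]
When the kernel or cokernel of $f$ is the trivial module $K$, Turek and Wang \cite[Theorem~1.1]{TW} lift a splitting from degree $r$ to degree $r+1$, provided that $r\not\equiv 0,-1\pmod p$. Iterating this step never takes the degree to or past a multiple of $p$.

Our first result moves every digit of the degree, in both directions, and needs no assumption on the kernel or cokernel. Write $r=\sum_i r_ip^i$ for the $p$-adic expansion of $r$, and $r\leq_p d$ if $r_i\leq d_i$ for all $i$. Congruences are modulo $p$ unless we say otherwise.

\begin{theorem}\label{th:split}
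Let $f$ be a surjection $V\to W$ or an injection $W\to V$ of non-zero $KG$-modules, and let $d\geq0$.
\begin{enumerate}
\item Suppose that for each $i$ with $d_i\neq0$ there is $r\in\Sigma(f)$ with $r\leq_p d$ and $r_i\neq0$. Then $d\in\Sigma(f)$. In particular, if $r\in\Sigma(f)$ and $r_i\notin\{0,p-1\}$, then $r+p^i\in\Sigma(f)$.
\item If $p^a\in\Sigma(f)$, then $kp^a\in\Sigma(f)$ for all $k\geq0$.
\item If $d\in\Sigma(f)$, $0\leq k\leq d$ and $k\leq_p d+\dim W-1$, then $d-k\in\Sigma(f)$.
\end{enumerate}
\end{theorem}

The theorem of Turek and Wang is contained in the case $i=0$ of the last sentence of (i). From a splitting in degree $1+p+\dots+p^{a-1}$ it produces splittings in $p-1$ degrees, whereas (i) produces them in $(p-1)^a$ degrees. For injections, their theorem is phrased using a derivation $\Sym^rV\to\Sym^{r-1}V$. This map is onto with kernel $\Sym^rW$ for $1\leq r<p$. It is not onto for $r\geq p$, and so we work with the inclusion of $\Sym^r W$ instead.

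The congruence condition cannot be removed. Moreover, a splitting in a degree $2\leq r<p$ does not in general force a splitting in any given degree $d\geq p$ (see Proposition~\ref{pr:sharp}). For permutation modules, however, the range $2\leq r\leq p-1$ of \cite[Corollary~1.2]{TW} can be replaced by a condition on $r$ modulo $p$.

\begin{theorem}\label{th:perm}
Let $V$ be a permutation $KG$-module with permutation basis $X\neq\emptyset$, let $W$ be the span of the differences $x-x'$ with $x,x'\in X$, and let $r\geq1$.
\begin{enumerate}
\item If $r\not\equiv0,1$, then $\Sym^rW$ has a complement in $\Sym^rV$ isomorphic to $\Sym^{r-1}V$.
\item If $r\not\equiv1$, then multiplication by $\sum_{x\in X}x$ is a split injection $\Sym^{r-1}V\to\Sym^rV$. If $r\equiv1$ and $p$ divides the size of every orbit on $X$, then $\Sym^{r-1}V$ is not isomorphic to a summand of $\Sym^rV$.
\end{enumerate}
\end{theorem}

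We now turn to the symmetric group $\sym n$ and take $K$ algebraically closed. If $p\nmid n$, then $M^{(n-1,1)}\cong S^{(n-1,1)}\oplus K$ and all symmetric powers are easily found \cite[Remark~3.2]{TW}. For $p\mid n$ we have the following, where brackets denote classes in the representation ring.

\begin{theorem}\label{th:Young}
Let $p$ be odd, let $n\geq4$ be divisible by $p$, and let $r\geq1$.
\begin{enumerate}
\item $\Sym^rS^{(n-1,1)}$ is a direct sum of Young modules if and only if $r\not\equiv0,1$, or $n=p$ and $p(p-1)\mid r$. For all $r\not\equiv0,1$,
\[[\Sym^rS^{(n-1,1)}]=[\Sym^rM^{(n-1,1)}]-[\Sym^{r-1}M^{(n-1,1)}].\]
\item $\Sym^rD^{(n-1,1)}$ is a direct sum of Young modules if and only if $r\not\equiv0,1,2$, or $r=2$, or $n=p$ and $r\equiv0,2\pmod{p(p-1)}$. For all $r\not\equiv0,1,2$,
\begin{align*}
[\Sym^rD^{(n-1,1)}]={}&[\Sym^rM^{(n-1,1)}]-2[\Sym^{r-1}M^{(n-1,1)}]\\
&+[\Sym^{r-2}M^{(n-1,1)}].
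\end{align*}
\end{enumerate}
\end{theorem}

For $r<p$ these formulae are \cite[Proposition~3.6]{TW}, and \cite[Theorem~1.3]{TW} gives two possibilities for the vertices of the summands. We determine which summands and vertices occur. Put $b(\mu)=\sum_i(i-1)\mu_i$, and let $\beta(t)$ be the least value of $b$ on the $p$-restricted partitions of $t$.

\begin{theorem}\label{th:vertex}
Let $p$ and $n$ be as in Theorem~\ref{th:Young}.
\begin{enumerate}
\item Let $r\not\equiv0,1$. The Young module $Y^\mu$ is a summand of $\Sym^rS^{(n-1,1)}$ if and only if $b(\mu)\leq r$ and some part of $\mu$ is prime to $p$. Up to conjugacy, the vertices of these summands are precisely the Sylow $p$-subgroups of the groups $\prod_{j\geq0}(\sym{p^j})^{n_j}$ with
\[\sum_j n_jp^j=n,\qquad n_0>0,\qquad \sum_j\beta(n_j)p^j\leq r.\]
If also $r\not\equiv2$, then $\Sym^rD^{(n-1,1)}$ is a summand of $\Sym^rS^{(n-1,1)}$.
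\item Each of $\Sym^rS^{(n-1,1)}$ with $r\equiv0,1$ and $\Sym^rD^{(n-1,1)}$ with $r\equiv0,1,2$ has an indecomposable summand whose vertex contains a permutation without fixed points.
\end{enumerate}
\end{theorem}

Thus the vertices all lie in conjugates of $\sym{n-p}$ exactly in the degrees covered by (i). Specht filtrations, obtained for $r<p$ in \cite[Theorem~3.10]{TW}, persist in the remaining residue classes up to a threshold which grows with $n$.

\begin{theorem}\label{th:Specht}
Let $p\geq5$, let $n$ be a positive multiple of $p$, and let $r\geq0$. Write $\bar r$ for the remainder of $r$ modulo $p(p-1)$.
\begin{enumerate}
\item $\Sym^rS^{(n-1,1)}$ has a Specht filtration if and only if one of the following holds:
\begin{itemize}
\item $r\not\equiv0,1$;
\item $r\leq n(p-1)/2$;
\item $n=p$ and $\bar r\leq\binom p2$;
\item $n=2p$ and $r=2p(p-1)$.
\end{itemize}
\item $\Sym^rD^{(n-1,1)}$ has a Specht filtration if $r\not\equiv0,1,2$. For $r\in\{kp,kp+2\}$ it has one if and only if $\Sym^{kp}S^{(n-1,1)}$ does. For $r\equiv1$ it has one if and only if $n=p$ and either $1<\bar r<\binom p2$ or $(p,\bar r)=(5,16)$.
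\end{enumerate}
\end{theorem}

Two questions are left open. We do not classify all pairs $(r,d)$ for which $r\in\Sigma(f)$ forces $d\in\Sigma(f)$ for every $f$. For $n>p$ we do not describe the individual summands which are not Young modules.

\subsection*{Background}

The closest earlier work is \cite{TW}. We take from it the lift $\Psi$ of a map between symmetric powers and the splitting in degree $2$ for permutation modules. In place of the commutator calculation of \cite{TW}, we apply $\Psi$ to idempotents and compare eigenvalues.

For a surjection $f:V\to K$, the set $\Sigma(f)$ consists of the degrees of the homogeneous invariants which do not vanish at a given fixed point of $V^*$. Elmer and Kohls \cite{EK} proved that the least positive such degree is a power of $p$. Theorem~\ref{th:split}(iii) with $\dim W=1$ recovers this for finite groups.

Almkvist and Fossum \cite{AF} proved projectivity and periodicity theorems for symmetric powers over a cyclic group of order $p$, and Lemma~\ref{le:Sp} refines one case of these to $\sym p$. Relative projectivity and division by a norm are established tools in this area; see, for example, Elmer \cite{Elm}. Our treatment of Specht filtrations depends on the comparison of symmetric and general linear groups for $p\geq5$ by Kleshchev and Nakano \cite{KN} and by Hemmer and Nakano \cite{HN}. The module behind the exception $(p,\bar r)=(5,16)$ appears as an example in Hemmer \cite{Hem}.

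\subsection*{Outline}

Section~\ref{se:split} proves Theorems~\ref{th:split} and~\ref{th:perm}. Section~\ref{se:SD} proves Theorems~\ref{th:Young} and~\ref{th:vertex}, and Section~\ref{se:Specht} proves Theorem~\ref{th:Specht}. The counterexamples of Proposition~\ref{pr:sharp} are constructed in Appendix~\ref{se:app}.

\section{Splittings of symmetric powers}\label{se:split}

Choose a basis $x_1,\dots,x_t$ of $V$ and use multi-index notation for monomials. Let $\partial^{(\alpha)}$ send $x^\gamma$ to $\prod_i\binom{\gamma_i}{\alpha_i}x^{\gamma-\alpha}$. Comultiplication gives $KG$-homomorphisms
\[\Delta_r:\Sym^dV\to\Sym^rV\otimes\Sym^{d-r}V,\qquad F\mapsto\sum_{|\alpha|=r}x^\alpha\otimes\partial^{(\alpha)}F.\]
Hence every endomorphism $\pi$ of $\Sym^rV$ has a lift
\[\Psi(\pi)=\sum_{|\alpha|=r}\pi(x^\alpha)\,\partial^{(\alpha)},\]
which is an endomorphism of each $KG$-module $\Sym^dV$ \cite[Lemma~2.2]{TW}. By Vandermonde's identity, $\Psi(\id)$ acts on $\Sym^dV$ as $\binom dr$. By Lucas' theorem, this scalar is non-zero exactly when $r\leq_pd$. Writing $U\mid U'$ when $U$ is isomorphic to a summand of $U'$, we obtain
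\begin{equation}\label{eq:summand}
\Sym^dV\ \big|\ \Sym^rV\otimes\Sym^{d-r}V\qquad\text{if } r\leq_pd.
\end{equation}

The next lemma reduces splitting to a question about binomial coefficients.

\begin{lemma}\label{le:separate}
Suppose that for each $0\leq j<d$ there is $r(j)\in\Sigma(f)$ with $\binom{j}{r(j)}\neq\binom{d}{r(j)}$ in $K$. Then $d\in\Sigma(f)$.
\end{lemma}

\begin{proof}
For $r\in\Sigma(f)$, let $\pi_r$ be the idempotent endomorphism of $\Sym^rV$ obtained by composing $\Sym^rf$ with a splitting. On $\Sym^dV$ put
\[L_j=\Psi(\pi_{r(j)})-\binom j{r(j)}\id,\qquad c=\prod_{j<d}\left(\binom d{r(j)}-\binom j{r(j)}\right)\neq0.\]

Let $f$ be surjective. Extend a basis of $\ker f$ to a basis of $V$ by vectors $w_1,\dots,w_s$. Let $U_j\subseteq\Sym^dV$ be spanned by the monomials of degree at most $j$ in the $w_i$, so that $U_{-1}=0$ and $U_{d-1}=\ker\Sym^df$. The map $\pi_r$ kills the monomials which involve $\ker f$, and it sends $w^\alpha$ to $w^\alpha$ plus terms of lower degree in the $w_i$. Therefore $\Psi(\pi_r)$ preserves each $U_j$ and acts on $U_j/U_{j-1}$ as $\binom jr$. So $c^{-1}L_0L_1\cdots L_{d-1}$ kills $U_{d-1}$ and induces the identity on $U_d/U_{d-1}$. It therefore defines a section of $\Sym^df$.

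Let $f$ be injective. Extend a basis $w_1,\dots,w_s$ of $W$ to a basis of $V$, and let $U^j\subseteq\Sym^dV$ be spanned by the monomials of degree at least $j$ in the $w_i$. Now $\pi_r$ fixes each $w^\alpha$ and raises the degree in the $w_i$ of every other monomial. So $\Psi(\pi_r)$ preserves each $U^j$ and acts on $U^j/U^{j+1}$ as $\binom jr$. Hence $c^{-1}L_{d-1}\cdots L_1L_0$ is a projection onto $U^d=\Sym^dW$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:split}]
Write $\Sigma=\Sigma(f)$.

(i) We use induction on $d$. By Lemma~\ref{le:separate}, it suffices to rule out the existence of $j<d$ with $\binom jr=\binom dr$ in $K$ for all $r\in\Sigma$. For such $j$ and any $r\in\Sigma$, the conditions $r\leq_pj$ and $r\leq_pd$ are equivalent. Define $c$ by $c_i=j_i$ if $d_i\neq0$, and $c_i=0$ otherwise. Then
\begin{equation}\label{eq:c}
r\in\Sigma\text{ and }r\leq_pd\quad\Longrightarrow\quad r\leq_pc.
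\end{equation}
It follows that $c$ and $d$ have their non-zero digits in the same positions, and that $c$ satisfies the hypothesis of (i). As $c\leq j<d$, induction gives $c\in\Sigma$. From $c\leq_pj$ we now get $c\leq_pd$.

Choose $i$ with $c_i<d_i$. Then $c\leq_pd-p^i$, and these two numbers have their non-zero digits in the same positions. So $d-p^i\in\Sigma$ by induction, and \eqref{eq:c} forces $d-p^i=c$. By Lucas' theorem $\binom jc=1$ in $K$, whereas $\binom dc=d_i=c_i+1\neq1$. This is a contradiction.

(ii) Let $q=p^a$. Define $\Sym^{kq}V\to\Sym^k(\Sym^qV)$ on a product of $kq$ vectors by summing over all partitions of the factors into $k$ unordered sets of size $q$. This map is natural in $V$. Its composite with multiplication is the number of such partitions, namely $\prod_{i=1}^k\binom{iq-1}{q-1}\equiv1$. Hence $\Sym^{kq}f$ is a direct summand of the split map $\Sym^k(\Sym^qf)$.

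(iii) Put $(Y,Z)=(W,V)$ in the surjective case and $(Y,Z)=(V,W)$ in the injective case. In both cases we have maps $W\to Y$ and $Z\to W$, each equal to $f$ or the identity, and a splitting $\sigma:\Sym^dY\to\Sym^dZ$. Multiplication, $\sigma$ and $\Delta_k$ give a homomorphism
\[\Sym^kW\otimes\Sym^{d-k}Y\to\Sym^dY\to\Sym^dZ\to\Sym^kW\otimes\Sym^{d-k}Z.\]
Its partial trace over $\Sym^kW$ is a $KG$-homomorphism $\sigma':\Sym^{d-k}Y\to\Sym^{d-k}Z$. Composing $\sigma'$ with $\Sym^{d-k}f$ on the appropriate side gives the endomorphism $F\mapsto\sum_{|\alpha|=k}\partial^{(\alpha)}(w^\alpha F)$ of $\Sym^{d-k}W$, where $w_1,\dots,w_s$ is a basis of $W$. This multiplies each monomial $w^\gamma$ by
\[\sum_{|\alpha|=k}\prod_i\binom{\alpha_i+\gamma_i}{\alpha_i}=\binom{d+s-1}{k},\]
both sides being the coefficient of $u^k$ in $\prod_i(1-u)^{-\gamma_i-1}$. The scalar is non-zero by hypothesis, so a multiple of $\sigma'$ is a splitting.
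\end{proof}

The following limits to Theorem~\ref{th:split} are established in Appendix~\ref{se:app}.

\begin{proposition}\label{pr:sharp}
Let $p$ be odd, $K\neq\Fp$ and $r\geq2$. Suppose that either $r\equiv0,-1$ and $d=r+1$, or $r<p\leq d$. Then there are a finite group $G$ and a surjection $f$ of $KG$-modules with kernel $K$ such that $r\in\Sigma(f)$ and $d\notin\Sigma(f)$.
\end{proposition}

We turn to permutation modules. Let $X$ be a finite $G$-set. A module is \emph{$X$-projective} if it is a summand of $KX\otimes U$ for some $U$, that is, if it is projective relative to the point stabilisers. A short exact sequence is \emph{$X$-split} if it splits over every point stabiliser. An $X$-split sequence splits whenever its first or last term is $X$-projective; see \cite[Section~2]{Elm}.

For a $p$-subgroup $Q$, the \emph{Brauer quotient} $U(Q)$ is the quotient of $U^Q$ by the relative traces from proper subgroups of $Q$. It vanishes if $U$ is $X$-projective and $Q$ has no fixed point on $X$. By a theorem of Conlon \cite[Section~5.5]{Ben}, two summands of permutation modules are isomorphic if, for every $Q$, their Brauer quotients have the same composition factors as $KN_G(Q)$-modules.

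\begin{lemma}\label{le:relproj}
In the notation of Theorem~\ref{th:perm}, $\Sym^rV$ is $X$-projective for $r\not\equiv0$, and $\Sym^rW$ is $X$-projective for $r\not\equiv0,1$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:summand}, since $1\leq_pr$. In the second, $p$ is odd and $2\leq_pr$. The map $\Sym^2V\to V$ with $xx'\mapsto x+x'$ for $x,x'\in X$ has kernel $\Sym^2W$ and section $x\mapsto x^2/2$ \cite[Lemma~2.6]{TW}. So $\Sym^2W$ is $X$-projective, and \eqref{eq:summand} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:perm}]
(i) For $x\in X$, the subspaces
\begin{equation}\label{eq:filtration}
\bigoplus_{i\leq j}x^i\Sym^{r-i}W\subseteq\Sym^rV
\end{equation}
do not depend on $x$. They therefore form a filtration by submodules, with factors $\Sym^rW,\Sym^{r-1}W,\dots,\Sym^0W$, and this filtration splits over every point stabiliser. By Lemma~\ref{le:relproj}, $\Sym^rW$ has a complement.

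Now compare $\Sym^rV$ with $\Sym^rW\oplus\Sym^{r-1}V$. Both are $X$-projective summands of permutation modules. If $Q$ fixes no point of $X$, both Brauer quotients vanish. If $Q$ fixes a point, the filtrations \eqref{eq:filtration} in degrees $r$ and $r-1$ split over $Q$. Both Brauer quotients are then filtered by the $KN_G(Q)$-modules $(\Sym^jW)(Q)$ with $0\leq j\leq r$. So the two modules are isomorphic, and the Krull--Schmidt theorem identifies the complement.

(ii) Put $z=\sum_{x\in X}x$. Over the stabiliser of $x$, the coefficient of $x$ splits $Kz\subseteq V$. So multiplication by $z$ is $X$-split, and it splits for $r\not\equiv1$ by Lemma~\ref{le:relproj}.

For the last claim, a Sylow $p$-subgroup has no fixed point on $X$. Let $Q$ be a minimal $p$-subgroup with this property. A maximal subgroup of $Q$ fixes a point, so $Q$ has an orbit $O$ of size $p$. The monomial $(\prod_{x\in O}x)^{(r-1)/p}$ spans a trivial $KQ$-summand of $\Sym^{r-1}V$. No monomial of degree $r$ is fixed by $Q$, and transitive permutation $KQ$-modules are indecomposable. So $\Sym^rV$ has no trivial $KQ$-summand.
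\end{proof}

\section{Applications to $S^{(n-1,1)}$ and $D^{(n-1,1)}$}\label{se:SD}

In this section and the next, $K$ is algebraically closed, $p$ is odd and $n=mp$ with $m\geq1$.

\subsection{Notation and background}

Let $M=M^{(n-1,1)}$ have permutation basis $X=\{x_1,\dots,x_n\}$. The submodule $S=S^{(n-1,1)}$ is spanned by the differences $x_i-x_j$ and contains $z=\sum_ix_i$. We have $D=D^{(n-1,1)}=S/Kz$. We write $M_r$, $S_r$ and $D_r$ for the $r$th symmetric powers, which are zero for $r<0$. Thus $S_r$ consists of the polynomials in $M_r$ which are invariant under the translations $x_i\mapsto x_i+t$.

Over $\sym{n-1}$, the module $S$ has the permutation basis $\{x_i-x_n:i<n\}$. This basis has sum $z$ and size prime to $p$, so $Kz\subseteq S$ splits over $\sym{n-1}$. Hence the sequence
\begin{equation}\label{eq:SD}
0\to S_{r-1}\xrightarrow{\ z\ }S_r\to D_r\to0
\end{equation}
is $X$-split for all $r$.

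The Young modules $Y^\mu$ are the indecomposable summands of the permutation modules $M^\lambda$ on the cosets of Young subgroups. We call a module \emph{Young} if it is a direct sum of them. Let $L(\mu)$ be the simple module of highest weight $\mu$ for a general linear group of sufficiently large rank. We need two known facts.
\begin{itemize}
\item For a composition $\lambda$ of $n$, the multiplicity of $Y^\mu$ in $M^\lambda$ is the dimension of the $\lambda$-weight space of $L(\mu)$ \cite[Section~3]{Don93}.
\item If $\mu=\sum_jp^j\mu(j)$ with each $\mu(j)$ $p$-restricted, then a Sylow $p$-subgroup of $\prod_j(\sym{p^j})^{|\mu(j)|}$ is a vertex of $Y^\mu$ (Grabmeier and Klyachko; see \cite[Theorem~4.6.3]{Mar}).
\end{itemize}

We also use standard properties of $K\sym p$, which can be read off from its Brauer tree. The Heller translates $\Omega^aK$ have period exactly $2p-2$, and $S^{(p-a,1^a)}\cong\Omega^aK$ for $0\leq a\leq p-1$. All other Specht modules are projective, as are all non-trivial Young modules. For $i\geq1$,
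\begin{equation}\label{eq:cohomology}
H^i(\sym p,\Omega^aK)\neq0\iff i\equiv a\text{ or }a-1\pmod{2p-2}.
\end{equation}
We write $\simeq$ for isomorphism up to projective summands.

Finally, let $H=(\sym p)^m\leq\sym n$. When convenient, we label the variables of the $a$th orbit of $H$ as $x_{a,i}$ with $i\in\Fp$. Let $g\in H$ send each $x_{a,i}$ to $x_{a,i+1}$, and put $C=\langle g\rangle$. Every $X$-projective module is free over $C$.

\subsection{Decompositions into Young modules}

\begin{proposition}\label{pr:reduce}\leavevmode
\begin{enumerate}
\item If $r\not\equiv0,1$, then $M_r\cong S_r\oplus M_{r-1}$, and $S_r\mid S_{r'}$ for all $r'\geq r$.
\item If $r\not\equiv1,2$, then $S_r\cong D_r\oplus S_{r-1}$.
\item The modules $S_{kp}$, $D_{kp}$ and $D_{kp+2}$ become isomorphic after adding suitable modules which are both Young and $X$-projective.
\item If $n=p$, then $D_{kp+1}\simeq D\otimes S_{kp}$.
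\end{enumerate}
\end{proposition}

\begin{proof}
The isomorphism in (i) is Theorem~\ref{th:perm}(i). Multiplication by any power of $z$ is $X$-split, so the rest of (i) and (ii) follow from Lemma~\ref{le:relproj}.

Over $\sym{n-1}$, the modules $S_a$, $S\otimes S_a$ and $M\otimes S_a$ have permutation bases whose stabilisers are conjugates of Young subgroups. Each of their $X$-projective summands is a summand of its own restriction induced back to $\sym n$, and is therefore Young. So (ii) with $r=kp$ gives (iii) for $S_{kp}$ and $D_{kp}$.

Next consider the Koszul maps
\[\Lambda^2S\otimes S_{kp-1}\xrightarrow{\kappa}S\otimes S_{kp}\xrightarrow{\kappa}S_{kp+1}\]
and the de Rham maps $\delta$ in the opposite direction. They satisfy $\kappa\delta+\delta\kappa=(kp+1)\id=\id$. Let $Z$ be the kernel of the second map. Then $S\otimes S_{kp}\cong S_{kp+1}\oplus Z$ and $Z\mid\Lambda^2S\otimes S_{kp-1}$. So $Z$ is $X$-projective and Young. We obtain $X$-split sequences
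\begin{gather*}
0\to S\otimes S_{kp}\to M\otimes S_{kp}\to S_{kp}\to0,\\
0\to S_{kp+1}\oplus Z\to S_{kp+2}\oplus Z\to D_{kp+2}\to0
\end{gather*}
with isomorphic first terms and $X$-projective middle terms. The pushout of the two injections splits in two ways, giving
\[S_{kp}\oplus S_{kp+2}\oplus Z\cong D_{kp+2}\oplus(M\otimes S_{kp}).\]
This proves (iii).

Finally, $\kappa$ maps $z\otimes S_{kp}$ isomorphically onto $zS_{kp}$. Thus the induced surjection $D\otimes S_{kp}\to D_{kp+1}$ has kernel isomorphic to $Z$, which is projective if $n=p$.
\end{proof}

\begin{lemma}\label{le:Sp}
Let $n=p$. The submodule $B_r=\bigoplus_{i<p}x_1^iS_{r-i}$ of $M_r$ is projective for $r\geq1$. The module $S_r$ is projective for $r\not\equiv0,1$, and
\[S_{kp+e}\simeq\Omega^{2k+e}K\qquad(k\geq0,\ e\in\{0,1\}).\]
\end{lemma}

\begin{proof}
The invariant $x_1\cdots x_p$ is monic of degree $p$ as a polynomial in $x_1$ over $\Sym S$. Division gives $M_r=B_r\oplus x_1\cdots x_pM_{r-p}$. So $B_r$ is isomorphic to the permutation module on the monomials of degree $r$ which omit some variable. For $r\geq1$ the Sylow subgroup $C$ permutes these freely, and $B_r$ is projective.

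The second claim is Lemma~\ref{le:relproj}. By \eqref{eq:filtration}, $B_r$ has a filtration with factors $S_r,\dots,S_{r-p+1}$ from bottom to top. Splitting off the projective factors gives $S_{kp+1}\simeq\Omega S_{kp}$ for $k\geq0$, and $S_{kp}\simeq\Omega S_{(k-1)p+1}$ for $k\geq1$. Since $S_0=K$, the result follows.
\end{proof}

The next lemma collects the obstructions for general $n$.

\begin{lemma}\label{le:obstruction}\leavevmode
\begin{enumerate}
\item Over $C$, the module $S_{kp}$ has a trivial summand, and $S_{kp+1}$ has an indecomposable summand of dimension $p-1$.
\item If $m\geq2$ and $k\geq1$, then $S_{kp}$ is not Young.
\item If $m\geq2$ and $k\geq0$, then $\Ext^1_{KL}(D_{kp+1},K)\neq0$ for $L=C$ and for $L=H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $x_{a,i}\mapsto x_{1,i}$ is a $KC$-projection of $S$ onto the span of the differences $x_{1,i}-x_{1,j}$. Now apply Lemma~\ref{le:Sp}.

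For (ii) and (iii) we use the $C$-invariant $F=\prod_{i\in\Fp}(x_{1,i}-x_{2,i})^k\in S_{kp}$.

(ii) A tabloid fixed by $g$ is fixed by $H$. Hence every $M^\lambda$, and so every module $U$ which is Young, satisfies
\begin{equation}\label{eq:fixed}
U^C=U^H+(1+g+\dots+g^{p-1})U.
\end{equation}
Let $u$ be the point with coordinates $x_{a,i}=i$, and obtain $u'$ from $u$ by adding $1$ to each coordinate $x_{1,i}$. The element $g$ moves each of these points by a translation. So the functional $P\mapsto P(u')-P(u)$ on $S_{kp}$ is $C$-invariant, and it kills $(1+g+\dots+g^{p-1})S_{kp}$. It also kills the $H$-invariants, because $u$ and $u'$ lie in one $H$-orbit. Its value on $F$ is $1$, so \eqref{eq:fixed} fails for $S_{kp}$.

(iii) Let $\psi:S_{kp}\to K$ extract the coefficient of $\prod_ix_{1,i}^k$. Then $\psi$ is $H$-invariant and $\psi(F)=1$. If the Ext group vanished, \eqref{eq:SD} would give a $C$-invariant functional $\psi'$ on $S_{kp+1}$ with $\psi'(zF)=1$. However, $v=\sum_{a,i}ix_{a,i}$ lies in $S$ and satisfies $(1-g)v=z$. Thus $zF=(1-g)(vF)$, and $\psi'(zF)=0$.
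\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Young}]
The monomial basis shows that $M_r$ is Young. So Proposition~\ref{pr:reduce}(i) and (ii) give both formulae, and show that the modules on their left sides are Young.

By Lemma~\ref{le:obstruction}(i), $S_{kp+1}$ is not a permutation module for $C$, so it is not Young. The module $S_0$ is Young. For $k\geq1$, Lemmas~\ref{le:Sp} and~\ref{le:obstruction}(ii) show that $S_{kp}$ is Young exactly when $n=p$ and $(p-1)\mid k$. Proposition~\ref{pr:reduce}(iii) transfers this to $D_{kp}$ and $D_{kp+2}$.

It remains to exclude $D_{kp+1}$. As $p$ is odd, Young subgroups have no non-zero homomorphisms to $K$. By Shapiro's lemma, $\Ext^1_{KH}(U,K)=0$ whenever $U$ is Young. So Lemma~\ref{le:obstruction}(iii) settles the case $m\geq2$. If $n=p$, then $p\geq5$, and $D_{kp+1}\simeq\Omega^{2k}D$ by Proposition~\ref{pr:reduce}(iv). Over $C$ this module has an indecomposable summand of dimension $p-2$, so it is not a permutation module.
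\end{proof}

\subsection{Summands and vertices}

\begin{proof}[Proof of Theorem~\ref{th:vertex}]
(i) Sorting monomials by the number $\lambda_i$ of exponents equal to $i-1$ gives $M_r\cong\bigoplus M^\lambda$, summed over the compositions $\lambda$ of $n$ with $b(\lambda)=r$ (compare \cite[Lemma~3.7]{TW}). Fix $\mu$ and put $b=b(\mu)$. The multiplicity $c_r$ of $Y^\mu$ in $M_r$ is then the total dimension of the weight spaces of $L(\mu)$ whose weights are $\mu$ minus a sum of $r-b$ simple roots. For $r\not\equiv0,1$, the multiplicity of $Y^\mu$ in $S_r$ is $c_r-c_{r-1}$.

We have $c_r=0$ for $r<b$. If $p$ divides every part of $\mu$, then $L(\mu)$ is a Frobenius twist and $c_r=0$ for $r\not\equiv0$. This proves necessity.

Conversely, put $a_i=\mu_i-\mu_{i+1}$ and suppose that $I=\{i:a_i\not\equiv0\}$ is non-empty. Note that
\begin{equation}\label{eq:nb}
n=\sum_iia_i,\qquad b=\sum_i\binom i2a_i.
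\end{equation}
By Proposition~\ref{pr:reduce}(i), it suffices to prove $c_r>c_{r-1}$ for the least $r\geq b$ with $r\not\equiv0,1$. Let $v$ be a highest weight vector and let $\mathsf e_i,\mathsf f_i$ be the Chevalley generators. Then $\mathsf f_iv\neq0$ exactly when $i\in I$. So $c_b=1$ and $c_{b+1}=|I|$. This settles the case $b\not\equiv0,1$.

Suppose $b\equiv1$. If $I=\{i\}$, then \eqref{eq:nb} gives $i\equiv0$ and hence $b\equiv0$. So $|I|\geq2$, as required.

Suppose $b\equiv0$. Let $i\in I$ and $j\neq i$. If $j\in I$, then $\mathsf e_i\mathsf f_j\mathsf f_iv=a_i\mathsf f_jv\neq0$. If $j\notin I$ and $|i-j|=1$, then $\mathsf e_j\mathsf f_j\mathsf f_iv=(a_j+1)\mathsf f_iv\neq0$. In either case the pair $\{i,j\}$ contributes a weight to $c_{b+2}$, and different pairs contribute different weights. The pairs $\{i,i+1\}$ with $i\in I$ give $|I|$ weights. One more comes from $\{\min I-1,\min I\}$ if $1\notin I$, and from $\{1,\max I\}$ if $1\in I$ and $\max I\geq3$. Otherwise $I\subseteq\{1,2\}$. This is impossible, since \eqref{eq:nb} would give $a_2\equiv0$ and then $a_1\equiv0$. Thus $c_{b+2}>c_{b+1}$.

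The list of vertices follows, since $b(\mu)=\sum_jp^jb(\mu(j))$, and since $I\neq\emptyset$ exactly when $\mu(0)$ is non-empty. The claim about $D_r$ is Proposition~\ref{pr:reduce}(ii).

(ii) None of these modules is projective over $C$. This follows from Lemma~\ref{le:obstruction}(i) and (iii) and Proposition~\ref{pr:reduce}(iii) and (iv). By Mackey's formula, some indecomposable summand has a vertex containing $C$.
\end{proof}

\section{Application to Specht filtrations}\label{se:Specht}

\subsection{Background on filtrations}

Let $E=K^s$, and work with polynomial $\GL(E)$-modules of degree $s$. For a partition $\lambda$ of $s$, let $\nabla^\lambda$ be the Schur functor, with $\nabla^{(s)}=\Sym^s$. Let $\Delta(\lambda)$ be the Weyl module, and put $\Lambda^\lambda=\bigotimes_i\Lambda^{\lambda_i}$. Taking the $(1^s)$-weight space is an exact functor $\mathcal F$ to $K\sym s$-modules. It sends $\nabla^\lambda E$ to $S^\lambda$, and $\Sym^s(E\otimes N)$ to $N^{\otimes s}$ for any vector space $N$. We use the following results.

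\begin{enumerate}[label=\textnormal{(F\arabic*)}]
\item Young modules, and in particular projective modules, have Specht filtrations \cite[(2.6)]{Don87}. The restriction of a Specht module to a Young subgroup is filtered by outer tensor products of Specht modules. A module induced from such a product has a Specht filtration \cite{JP}.

\item Tensor products of symmetric powers of $E$ are injective, and projective modules are filtered by Weyl modules. Each $\Delta(\lambda)$ has a finite coresolution by summands of direct sums of modules $\Lambda^\mu E$. If $\Ext^1(\Delta(\lambda),U)=0$ for all $\lambda$, then $U$ is filtered by modules $\nabla^\lambda E$. See \cite[Section~3]{Don93} and \cite[Appendix]{Don98}.

\item The module $\Sym^s(E\otimes N)$ has a natural filtration with factors $\nabla^\lambda E\otimes\nabla^\lambda N$ \cite{ABW}. By the dual form of \cite[Theorem~2.10]{FS}, there are isomorphisms, natural in $N$,
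\begin{align*}
\Hom_{\GL(E)}(\Delta(\lambda),\Sym^s(E\otimes N))&\cong\nabla^\lambda N,\\
\Hom_{\GL(E)}(\Lambda^\lambda E,\Sym^s(E\otimes N))&\cong\Lambda^\lambda N.
\end{align*}

\item Let $p\geq5$. A summand of a module with a Specht filtration has one too \cite[3.6.2]{HN}. Also $E^{\otimes s}\otimes_{K\sym s}S^\lambda\cong\nabla^\lambda E$ and $\operatorname{Tor}_1^{K\sym s}(E^{\otimes s},S^\lambda)=0$, by the duals of \cite[3.2 and 6.4]{KN}.
\end{enumerate}

By a \emph{graded $\Ga$-module} we mean a rational module $N=\bigoplus_{i\geq0}N_i$ for the additive group, with each $N_i$ finite-dimensional, whose coaction $N\to N\otimes K[t]$ preserves degrees when $\deg t=1$. The basic example is the regular module $K[y]$, with $y\mapsto y+t$. For every $N$, the module $K[y]\otimes N$ is injective. Our starting point is that $S_r$ is the degree $r$ part of $(K[y]^{\otimes n})^{\Ga}$.

\subsection{Degrees up to $n(p-1)/2$}

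\begin{proposition}\label{pr:low}
If $r\leq n(p-1)/2$, then $S_r$ has a Specht filtration.
\end{proposition}

\begin{proof}
For a graded $\Ga$-module $N$, let $\mathcal C(N)$ be the degree $r$ part of the normalised Hochschild complex, whose $i$th term is $N\otimes(tK[t])^{\otimes i}$. It computes the degree $r$ part of $H^*(\Ga,N)$. Call a complex \emph{acyclic} if it has no cohomology for $i>0$.

We claim that $\mathcal C(\Lambda^\lambda K[y])$ is acyclic for every partition $\lambda$ of $n$. If a part $a$ of $\lambda$ is prime to $p$, then $\Lambda^aK[y]$ is a summand of $K[y]\otimes\Lambda^{a-1}K[y]$, so $\Lambda^\lambda K[y]$ is injective. Otherwise all parts are at least $p$, and $\Lambda^\lambda K[y]$ starts in degree
\[\sum_i\binom{\lambda_i}2\geq\frac{n(p-1)}2\geq r.\]
Then the terms of the complex with $i>0$ are zero. This proves the claim.

Take $s=n$ and $\mathcal I=\mathcal C(\Sym^n(E\otimes K[y]))$. Its terms are finite direct sums of tensor products of symmetric powers of $E$, so they are injective. Consider the class of polynomial modules $U$ for which $\Hom(U,\mathcal I)$ is acyclic. By the long exact sequence, it is closed under summands, extensions and kernels of surjections. It contains each $\Lambda^\lambda E$, by (F3) and the claim. By (F2) it therefore contains the Weyl modules and the projective modules.

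Hence $\mathcal I$ is an injective resolution of $H^0(\mathcal I)$, and $\Ext^1(\Delta(\lambda),H^0(\mathcal I))=0$ for all $\lambda$. So $H^0(\mathcal I)$ is filtered by modules $\nabla^\lambda E$. Applying $\mathcal F$ gives a Specht filtration of $\mathcal FH^0(\mathcal I)=H^0(\mathcal C(K[y]^{\otimes n}))=S_r$.
\end{proof}

\subsection{Reduction to $\sym p$}

From now on $p\geq5$. Call $a\geq0$ \emph{admissible} if its remainder modulo $2p-2$ is at most $p-1$. In that case $\Omega^aK$ is a Specht module for $\sym p$. By \eqref{eq:cohomology}, a $K\sym p$-module $U$ with a Specht filtration satisfies
\begin{equation}\label{eq:test}
H^i(\sym p,U)=0\qquad\text{for }p\leq i\leq2p-4,
\end{equation}
and $\Omega^aK$ violates \eqref{eq:test} if $a$ is not admissible.

For a graded $\Ga$-module $N$, define the $K\sym p$-module
\[\Theta_r(N)=\big((K[x_1,\dots,x_p]\otimes N)^{\Ga}\big)_r.\]
The functor $\Theta_r$ is exact, since $K[x_1,\dots,x_p]\otimes N$ is always injective over $\Ga$.

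The coefficient of $t$ in the coaction is an operator $\partial$ on $N$ of degree $-1$ with $\partial^p=0$. So $N$ is a direct sum of graded Jordan blocks for $\partial$, and we call those of size $p$ \emph{free}. A block which meets the lowest degree of $N$ is a $\Ga$-submodule. Indeed, the coefficient of $t^i$ is $\partial^i/i!$ for $i<p$, and for $i\geq p$ it kills the block for reasons of degree. Repeating this, we see that $N$ has a filtration by $\Ga$-submodules whose factors are its blocks, in increasing order of lowest degree.

The free blocks are the shifts of $\St=\langle1,y,\dots,y^{p-1}\rangle\subseteq K[y]$. Let $J_{2i}$ be the block of size $1$ in degree $pi$, and let $J_{2i+1}$ be the block in degrees $pi+1,\dots,pi+p-1$. Then $J_j$ is the $j$th inverse Heller translate of $K$ as a graded $K[\partial]/(\partial^p)$-module. In particular, $J_{j+j'}$ is the only non-free block of $J_j\otimes J_{j'}$.

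For $r=kp+e$ with $e\in\{0,1\}$, put $h(r)=2k+e$. Thus $r$ is the lowest degree of $J_{h(r)}$.

\begin{lemma}\label{le:Theta}
Let $r\equiv0,1$ and $h=h(r)$, and let $N$ be a graded $\Ga$-module.
\begin{enumerate}
\item If every non-free block of $N$ is some $J_j$ with $h-j$ negative or admissible, then $\Theta_r(N)$ has a Specht filtration.
\item If $N$ has exactly one non-free block, equal to $J_j$, and $h-j$ is non-negative and not admissible, then $\Theta_r(N)$ has no Specht filtration.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\Theta_r$ sends a block to $0$ if its lowest degree exceeds $r$, and to $K$ if its lowest degree is $r$. Setting $y=0$ identifies $\Theta_a(\St)$ with the module $B_a$ of Lemma~\ref{le:Sp}. So $\Theta_r$ sends free blocks of lowest degree less than $r$ to projective modules.

The module $\Theta_r(J_j)$ is filtered by the modules $\Sym^{r-a}S^{(p-1,1)}$, where $a$ runs over the degrees of $J_j$. Exactly one of the numbers $r-a$ is congruent to $0$ or $1$, and for $j\leq h$ it satisfies $h(r-a)=h-j$. By Lemma~\ref{le:Sp}, $\Theta_r(J_j)\simeq\Omega^{h-j}K$ for $j\leq h$, while $\Theta_r(J_j)=0$ for $j>h$. Part (i) follows.

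In (ii) we have $j<h$. The blocks of lowest degree less than $r$ therefore give a submodule $U\simeq\Omega^{h-j}K$ of $\Theta_r(N)$, and the quotient has only trivial composition factors. Choose $p\leq i\leq2p-4$ with $H^i(\sym p,U)\neq0$. As $H^{i-1}(\sym p,K)=0$, this group embeds in $H^i(\sym p,\Theta_r(N))$. So \eqref{eq:test} fails.
\end{proof}

\begin{lemma}\label{le:blocks}
Let $\lambda$ be a partition of $p$. If $\lambda$ is not a hook, then all blocks of $\nabla^\lambda K[y]$ are free. If $\lambda=(i+1,1^{p-1-i})$, then the non-free blocks of $\nabla^\lambda K[y]$ are $J_{p-1+i+2pl}$ for $l\geq0$, and $\nabla^\lambda\St$ has exactly one non-free block, namely $J_{p-1+i}$.
\end{lemma}

\begin{proof}
Let $N$ be $K[y]$ or $\St$. Then $N^{\otimes p}$ is free. If $\lambda$ is not a hook, it is a $p$-core, so $\Delta(\lambda)$ is a summand of $E^{\otimes p}$. By (F3), $\nabla^\lambda N$ is then a summand of $N^{\otimes p}$.

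For the action of $\partial$ we have $K[y]=\bigoplus_{l\geq0}y^{pl}\St$, and $\Lambda^a\St$ is free for $0<a<p$. So the non-free blocks of $\Lambda^pK[y]$ are the modules $\Lambda^p(y^{pl}\St)$. These have dimension $1$ and degree $\binom p2+p^2l$, which gives the case $i=0$. For $1\leq i\leq p-1$, the Koszul complex provides exact sequences
\[0\to\nabla^{(i,1^{p-i})}N\to\Sym^iN\otimes\Lambda^{p-i}N\to\nabla^{(i+1,1^{p-1-i})}N\to0.\]
The middle term is a summand of $N^{\otimes p}$, so it is free. Each step therefore replaces $J_j$ by $J_{j+1}$.
\end{proof}

\begin{lemma}\label{le:necessary}
Let $m\geq2$, $r\equiv0,1$ and $c=(m-1)(p-1)$. If $S_r$ has a Specht filtration, then $h(r)-2pl-j$ is negative or admissible whenever $l\geq0$ and $c\leq j\leq2c$.
\end{lemma}

\begin{proof}
We may assume $r\geq p^2l$. Write $y_1,\dots,y_{n-p}$ for the last $n-p$ variables, and put $\nu(y)=\prod_{i\leq p}(y-x_i)$. Every polynomial is uniquely of the form $\sum_\gamma F_\gamma\prod_a\nu(y_a)^{\gamma_a}$, where each $F_\gamma$ has degree less than $p$ in each $y_a$. The polynomial is invariant under translations if and only if every $F_\gamma$ is. The group $H$ permutes the indices $\gamma$, and it fixes the index with first $p$ entries $l$ and all others $0$. Hence, over $H$,
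\begin{equation}\label{eq:piece}
\Theta_{r-p^2l}\big((\St^{\otimes p})^{\otimes(m-1)}\big)\ \big|\ S_r.
\end{equation}

Take $s=p$. For a partition $\lambda$ of $p$ and a $K\sym p$-module $U$, put
\[T_\lambda(U)=\Hom_{\GL(E)}(\Delta(\lambda),E^{\otimes p}\otimes_{K\sym p}U).\]
By (F4) and the vanishing of $\Ext^1(\Delta(\lambda),\nabla^\mu E)$, the functor $T_\lambda$ is exact on short exact sequences of modules with Specht filtrations. By (F3), $T_\lambda(N^{\otimes p})\cong\nabla^\lambda N$. Since $T_\lambda$ is built from finite direct sums, cokernels and kernels, it commutes with the exact functors $\Theta_a$.

Choose hooks $\lambda^2,\dots,\lambda^m$ of size $p$, and apply $T_{\lambda^a}$ in the $a$th factor of $H$ for $a=m,\dots,2$. By (F1), $S_r$ is filtered over $H$ by outer tensor products of Specht modules, and each step preserves this property for the remaining factors. The result is a $K\sym p$-module with a Specht filtration. By \eqref{eq:piece} and (F4), its summand
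\[\Theta_{r-p^2l}\big(\nabla^{\lambda^2}\St\otimes\dots\otimes\nabla^{\lambda^m}\St\big)\]
has one too. By Lemma~\ref{le:blocks}, the tensor product has exactly one non-free block $J_j$, and the hooks can be chosen to give any $j$ with $c\leq j\leq2c$. As $h(r-p^2l)=h(r)-2pl$, Lemma~\ref{le:Theta}(ii) completes the proof.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{th:Specht}]
(i) For $r\not\equiv0,1$, use Theorem~\ref{th:Young} and (F1). Let $r\equiv0,1$ and $h=h(r)$. If $n=p$, then $S_r\simeq\Omega^hK$ has a Specht filtration exactly when $h$ is admissible, that is, when $\bar r\leq\binom p2$.

Let $m\geq2$. By Proposition~\ref{pr:low} we may assume $r>n(p-1)/2$, or equivalently $h>m(p-1)$. Suppose that $S_r$ has a Specht filtration, and put $c=(m-1)(p-1)$. Since $h-c\geq p$, there is a largest non-admissible integer $a$ with $0\leq a\leq h-c$. Admissible integers come in runs of length $p$. So $h-c-a\leq p$, with equality only if $h-c\equiv p-1\pmod{2p-2}$. On the other hand, $h-c-a>c$, since otherwise $l=0$ and $j=h-a$ would contradict Lemma~\ref{le:necessary}. This forces $m=2$ and $(2p-2)\mid h$.

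If $h\geq6(p-1)$, then $h-2p>2(p-1)$. The same argument with $l=1$ then gives $(2p-2)\mid h-2p$, which is impossible. Hence $h=4(p-1)$, that is, $r=2p(p-1)$.

Conversely, let $n=2p$ and $h=4(p-1)$. Over $H$ we have $S_r=\Theta_r(K[y]^{\otimes p})$. By (F3), this is filtered by the outer tensor products $\Theta_r(\nabla^\lambda K[y])\boxtimes S^\lambda$. For the non-free blocks $J_j$ of Lemma~\ref{le:blocks}, we have $h-j=3p-3-i-2pl$ with $0\leq i\leq p-1$. This lies between $2p-2$ and $3p-3$ if $l=0$, and it is at most $p-3$ if $l\geq1$. So it is admissible or negative. By Lemma~\ref{le:Theta}(i) and (F1), restricting $S_r$ to $H$ and inducing back gives a module with a Specht filtration. The index of $H$ in $\sym{2p}$ is prime to $p$, so $S_r$ is a summand of this module, and (F4) applies.

(ii) The cases with $r\not\equiv1$ follow from Theorem~\ref{th:Young}, Proposition~\ref{pr:reduce}(iii), (F1) and (F4). Let $r=kp+1$.

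For $0\leq a\leq p-1$ we have $\Ext^1_{K\sym p}(\Omega^aK,K)\cong H^{a+1}(\sym p,K)=0$. By (F1) and the K\"unneth formula, $\Ext^1_{KH}(U,K)=0$ for every $K\sym n$-module $U$ with a Specht filtration. So Lemma~\ref{le:obstruction}(iii) excludes $m\geq2$.

Let $n=p$. Since $D_r\simeq\Omega^{2k}D$, we may assume $1\leq k\leq p-1$ by periodicity. The first two terms of \eqref{eq:SD} are $S_{kp}\simeq\Omega^{2k}K$ and $S_r\simeq\Omega^{2k+1}K$. Push this sequence out along an embedding of $S_{kp}$ in a projective module $P$. This shows that $D_r\oplus P$ has a submodule $S_r$ with quotient $P/S_{kp}\simeq\Omega^{2k-1}K$. If $k\leq(p-3)/2$, which is the case $1<\bar r<\binom p2$, then $2k-1$ and $2k+1$ are admissible. So $D_r$ has a Specht filtration by (F4).

Now let $k\geq(p-1)/2$. By \eqref{eq:cohomology} and the long exact sequence of \eqref{eq:SD}, $H^i(\sym p,D_r)\neq0$ for $i=2k+1$ and for $i=2k-2$. The first violates \eqref{eq:test} if $k\leq p-3$, and the second does so if $k\geq(p+3)/2$. Only $(p,k)=(5,3)$ remains. Here $\Omega^4K\cong\sgn$, so $D_r\simeq\Omega^2(D\otimes\sgn)$. This module has a filtration with factors $S^{(1^5)}$, $S^{(3,1,1)}$ and $S^{(5)}$ \cite[Section~4]{Hem}.
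\end{proof}

\appendix

\section{Proof of Proposition~\ref{pr:sharp}}\label{se:app}

\begin{proof}[Proof of Proposition~\ref{pr:sharp}]
If $r\equiv0$, take the quotient of the regular module of a group of order $p$ by its socle, and apply Theorem~\ref{th:perm}(ii).

For the other cases, let $G$ be elementary abelian of order $p^2$, let $L$ be a subgroup of order $p$, and let $W=\Omega K$ be the augmentation ideal of $KG$. The spaces $H^2(G,\Fp)$ and $H^2(L,\Fp)$ have dimensions $3$ and $1$. So there are independent classes $\zeta_1,\zeta_2\in H^2(G,\Fp)$ which restrict to zero on $L$. Choose $c\in K\setminus\Fp$, and let
\[0\to Kz\to V\xrightarrow{f_0}W\to0\]
have class $\zeta_1+c\zeta_2\in H^2(G,K)\cong\Ext^1_{KG}(W,K)$. Then $f_0$ splits over $L$. By Lemma~\ref{le:relproj} with $X=G$, the module $\Sym^aW$ is projective for $a\not\equiv0,1$. So all such $a$ lie in $\Sigma(f_0)$.

We claim that $p\notin\Sigma(f_0)$. Otherwise, the splittings in degrees $2,\dots,p$ give a homomorphism $\Sym^pV\to V$ with $z^p\mapsto z$. Restrict it to the span of the $p$th powers. This span is the Frobenius twist of $V$, an extension of $W$ by $Kz^p$ with class $\zeta_1+c^p\zeta_2$. So this class is the pullback of $\zeta_1+c\zeta_2$ along an endomorphism of $W$. Modulo maps which factor through projective modules, the endomorphisms of $\Omega K$ are scalars. The two classes are therefore proportional, contradicting $c^p\neq c$.

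We now take $f=f_0\oplus\id_P$ for a suitable module $P$. Its kernel is $K$, and
\begin{equation}\label{eq:sum}
\Sym^sf=\bigoplus_{a=0}^s\Sym^af_0\otimes\id_{\Sym^{s-a}P}.
\end{equation}

Suppose that $r\equiv-1$ and $d=r+1$, and let $P=K[G/L]$. For $s=r$, each term of \eqref{eq:sum} splits. Indeed, either $a\equiv-1$, so that $a\in\Sigma(f_0)$, or $\Sym^{r-a}P$ is projective relative to $L$ by Lemma~\ref{le:relproj}. On the other hand, $\Sym^{d-p}P$ has a trivial summand, spanned by a power of the product of the basis elements. So $\Sym^pf_0$ is a summand of $\Sym^df$, and $d\notin\Sigma(f)$.

Suppose that $2\leq r<p\leq d$, and let $P=V^{\oplus d}$. Since $2\in\Sigma(f_0)$, there is a homomorphism $V\otimes V\to V$ with $z\otimes v\mapsto v$. So $f_0\otimes\id_V$ splits, and $V\mid V^{\otimes j}$ for all $j\geq1$. By \eqref{eq:sum} we have $2\in\Sigma(f)$, and then $r\in\Sigma(f)$ by Theorem~\ref{th:split}(i).

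Assume that $d\in\Sigma(f)$. As $V^{\otimes(d-p)}\mid\Sym^{d-p}P$, the sequence
\[0\to\Sym^{p-1}V\to\Sym^pV\to\Sym^pW\to0\]
splits after tensoring with $V$. It also splits after tensoring with $V^*$, since $V^*\mid V^*\otimes V\otimes V^*$. Hence $\Hom_{KG}(-,V\otimes U)$ is exact on it for every $U$. But $\Sym^{p-1}V\mid V\otimes\Sym^{p-2}V$ by \eqref{eq:summand}, so the sequence itself splits. This contradicts $p\notin\Sigma(f_0)$.
\end{proof}

\end{document}
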